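\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\cI}{\mathcal I}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\hP}{\widehat{\mathbb P}}
\newcommand{\hE}{\widehat{\mathbb E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\lks}{\lambda_{\mathrm{KS}}}

\title{On the exact rate of slow mixing for independent sets\\ beyond the tree threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Glauber dynamics for the hard-core model with activity $\lambda$ on a random $d$-regular bipartite graph with $n$ vertices on each side. Above the tree uniqueness threshold $\lambda_c(d)$ its mixing time is known to be exponential. We determine the exponent. If the translation-invariant Gibbs measure on the tree is extremal, then with high probability the mixing time is $e^{n\Delta+o(n)}$, where $\Delta$ is an explicit difference of two Bethe free energies, and no local chain has a smaller exponent.

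For every $d\ge3$ this formula holds on an interval above $\lambda_c(d)$ and is false for large $\lambda$. For $d=3,4,5$ it holds exactly up to and including the Kesten--Stigum threshold. For large $d$ it holds up to $(1-o(1))\ln^2d$ and fails from $55\ln^2 d$ on. Along the way we find the extremality threshold of the hard-core model for $d=3,4,5$, and its order of magnitude as $d\to\infty$.
\end{abstract}

\section{Introduction}

\subsection{Local sampling of weighted independent sets}
The hard-core model gives an independent set $\sigma$ of a graph probability proportional to $\lambda^{|\sigma|}$. The simplest way to sample from it is the Glauber dynamics, which resamples one vertex at a time. On graphs of maximum degree $d$ the problem is tractable up to
$\lambda_c(d)=(d-1)^{d-1}/(d-2)^d$,
the uniqueness threshold of the $d$-regular tree \cite{Weitz,CCYZ}, and is intractable beyond it unless $\mathrm{NP}=\mathrm{RP}$ \cite{Sly,SS,GSV}.

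Building on Dyer, Frieze and Jerrum \cite{DFJ}, Mossel, Weitz and Wormald \cite{MWW} proved that for $\lambda$ slightly above $\lambda_c(d)$, local dynamics on a random $d$-regular bipartite graph need $\Omega(a^n)$ steps for some $a>1$. This paper is about the true value of $a$.

\subsection{Our results}
The expected weight of the independent sets with densities $\alpha,\beta$ on the two sides has exponential rate
\begin{multline*}
\Phi(\alpha,\beta)=(\alpha+\beta)\ln\lambda-\alpha\ln\alpha-\beta\ln\beta-d(1-\alpha-\beta)\ln(1-\alpha-\beta)\\
+(d-1)\big[(1-\alpha)\ln(1-\alpha)+(1-\beta)\ln(1-\beta)\big].
\end{multline*}
For $\lambda>\lambda_c(d)$ this function has two maxima, separated by a saddle point on the diagonal. Put
\[
\Phi^+=\max_{\alpha,\beta}\Phi(\alpha,\beta),\qquad \Phi^*=\max_\alpha\Phi(\alpha,\alpha),\qquad \Delta=\Phi^+-\Phi^*>0 .
\]
The saddle corresponds to the translation-invariant simple (that is, Markov chain) Gibbs measure $\nu^*$ on the tree.

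\begin{theorem}\label{t:main}
Let $d\ge3$ and $\lambda>\lambda_c(d)$, and suppose that $\nu^*$ is extremal. With high probability, the Glauber dynamics on a random $d$-regular bipartite graph with $n$ vertices on each side has
\begin{equation}\label{e:main}
\tmix=e^{n\Delta+o(n)},
\end{equation}
and every chain for the same measure that changes $o(n)$ vertices per step has $\tmix\ge e^{n\Delta-o(n)}$.
\end{theorem}

One would like \eqref{e:main} for all $\lambda>\lambda_c(d)$. That statement is false in every degree, and the next theorem locates where it breaks down. Say that \eqref{e:main} \emph{fails} if, for some $c>0$, with high probability all the chains above have $\tmix\ge e^{n(\Delta+c)}$. Define $\theta\in(0,1)$ by
\[
\lambda=\theta/(1-\theta)^d .
\]
Then $\lambda_c(d)$ corresponds to $(d-1)\theta=1$. The Kesten--Stigum threshold $\lks(d)$ is the activity with $(d-1)\theta^2=1$.

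\begin{theorem}\label{t:range}
Let $d\geq 3$ and $\lambda>\lambda_c(d)$.
\begin{enumerate}
\item[(i)] Formula \eqref{e:main} fails whenever $\lambda>\lks(d)$.
\item[(ii)] For $d=3,4,5$ it holds if and only if $\lambda\le\lks(d)$. These thresholds are $14+10\sqrt2$, $9+\frac{21}4\sqrt3$ and $16$.
\item[(iii)] For $d\ge6$ it holds if $\lambda\le(d/(d-2))^{d-2}$, and in particular if $\lambda\le5$.
\item[(iv)] For every $\epsilon>0$ and all $d\ge d_0(\epsilon)$, it holds if $\lambda\le(1-\epsilon)\ln^2d$ and fails if $\lambda\ge55\ln^2d$.
\end{enumerate}
\end{theorem}

Part (iii) includes uniformly random independent sets for all $d\ge6$, the setting of \cite{DFJ}. As a numerical example, $d=3$ and $\lambda=18$ give $\tmix=(20/17)^{n+o(n)}$. We do not determine the exact range of \eqref{e:main} for $d\ge6$, nor the exponent where \eqref{e:main} fails.

\subsection{Earlier bounds on the mixing time}
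The slow mixing theorem of \cite{MWW} was extended to all $\lambda>\lambda_c(d)$ in \cite{GGSVY,GSV}. The lower bound $e^{n\Delta-o(n)}$ follows from the moment estimates in that line of work, and we include a proof only for completeness. What is new here is the matching upper bound, its range, and the stronger lower bounds in Theorem~\ref{t:range}.

Ju, Liu and Yin \cite{JLY} recently showed that at $\lambda=(1+\delta)\lambda_c(d)$, with $\delta$ small, the worst mixing time over $n$-vertex graphs of maximum degree $d$ is $\exp(\Theta(n\delta^2/d))$ up to polynomial factors. Their $\delta$ may vanish with $n$, but the constants in their two exponents are not matched. Galanis and \v Stefankovi\v c \cite{GS} proved fast mixing within each phase of the random bipartite graph for all $\lambda>\lambda_c(d)$. Our results concern the time needed to pass between the phases.

\subsection{Our results and the replica method}
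The numbers $\Phi^+$ and $\Phi^*$ are replica-symmetric free energies of tree measures. Formula \eqref{e:main} thus confirms a dynamical prediction made from the tree, one that involves an unstable fixed point of the tree recursion. Such formulas are known for the Curie--Weiss model \cite{DLP} and for the annealed Ising model on random regular graphs \cite{CHK}, where the magnetization is itself a Markov chain. On a fixed sparse graph it is not.

The closest static result is due to Gheissari, Perkins and Yap \cite{GPY}. They show that the fixed-magnetization Ising model on a random regular graph has the annealed free energy below the reconstruction threshold, and they apply this to subexponential mixing from a uniformly random start.

\subsection{Extremality and the rate of slow mixing}
Uniqueness on the tree decides whether mixing is exponentially slow, while extremality enters in the rate. The measure $\nu^*$ was known to be extremal for $\lambda\le e-1$ \cite{Martin}, and up to $\lambda\approx7.16$ when $d=3$ \cite{RK}. For large $d$ it was known to be extremal below $(\ln2-o(1))\ln^2d/(2\ln\ln d)$ \cite{BST} and non-extremal above $(e+o(1))\ln^2d$ \cite{BW}. It is never extremal above $\lks(d)$, and the Kesten--Stigum bound is known to be tight for nearly symmetric binary channels \cite{BCMR}. Theorem~\ref{t:ext} shows that this bound is tight for the hard-core model with $d\le5$, and removes the factor $\ln\ln d$ for large $d$.

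\subsection{Proof technique}
For the upper bound we start at the saddle. We plant a nearly balanced independent set, and update it for a bounded number of sweeps with a tiny field favouring one side. By extremality and the censoring inequality of Peres and Winkler \cite{PW}, it ends close to the chain started with that whole side occupied. Doing this for both sides gives a random path between the phases, on which every state has density at most about $e^{n\Delta}$ relative to equilibrium. An increasing second eigenfunction must traverse almost its whole range along this path, which bounds the spectral gap. Concentration of the logarithm of the gap then removes the planting.

The passage from non-reconstruction to a truncated second moment in a planted model follows \cite{BC}; see also \cite{GPY}. The failure above $\lks$ uses a spectral bound on correlations as in \cite{BSV}. The failure above $55\ln^2d$ adapts the planting approach to shattering of \cite{AC}.

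\section{Preliminaries and statements of results}

Throughout, $d\ge3$ and $\lambda>\lambda_c(d)$ are fixed as $n\to\infty$, and $b=d-1$. We write a.a.s.\ for ``with probability tending to one''.

\subsection{The random graph model}
The graph $G$ is the union of $d$ independent uniform perfect matchings between sets $V_1,V_2$ of size $n$. By contiguity \cite{MRRW}, a.a.s.\ statements carry over to the uniform simple $d$-regular bipartite graph.

A \emph{switching} replaces two edges $uv,u'v'$ of one matching by $uv',u'v$. If $X(G)$ changes by $O(1)$ under a switching, then Azuma's inequality for random permutations gives
\begin{equation}\label{e:azuma}
\PP[\,|X-\E X|\ge t\,]\le2e^{-\Omega(t^2/n)}.
\end{equation}
Taking $X$ to be the switching distance to a set of graphs gives the following.

\begin{lemma}\label{l:blow}
If $\PP[G\in\cA]\ge e^{-o(n)}$, then a.a.s.\ $G$ is within $o(n)$ switchings of a graph in $\cA$.
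\end{lemma}

\subsection{The hard-core model}
Let $\cI_G$ be the family of independent sets, identified with their indicator vectors. For $B\subseteq\cI_G$ let $Z(B)=\sum_{\sigma\in B}\lambda^{|\sigma|}$ be its weight. Put $Z=Z(\cI_G)$ and $\mu[B]=Z(B)/Z$. The \emph{type} of $\sigma$ is $(|\sigma\cap V_1|,|\sigma\cap V_2|)$.

A \emph{path} is a sequence of independent sets in which consecutive ones differ in at most one vertex. Any $\sigma,\tau\in\cI_G$ are joined, through $\sigma\cap\tau$, by a path whose length is the Hamming distance $\dist(\sigma,\tau)$. Also
\begin{equation}\label{e:ball}
\mu[\tau:\dist(\sigma,\tau)\le k]\le N(k)\mu[\sigma],\qquad N(k)=\max(\lambda,1/\lambda)^k\sum_{j\le k}\binom{2n}j ,
\end{equation}
and $N(\delta n)\le e^{c(\delta)n}$, where $c(\delta)\to0$ as $\delta\to0$.

The expected number of independent sets of type $(k,l)$ is
\begin{equation}\label{e:first}
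Y_{k,l}=\binom nk\binom nl\left[\binom{n-l}k\Big/\binom nk\right]^d=\lambda^{-k-l}e^{n\Phi(k/n,l/n)+O(\ln n)} .
\end{equation}

\subsection{Gibbs measures on the regular tree}
Let
\[
F(q)=\frac{\lambda(1-q)^b}{1+\lambda(1-q)^b}.
\]
This decreasing map fixes $\theta$, and $F'(\theta)=-b\theta<-1$. The map $F\circ F$ has exactly three fixed points $q_1<\theta<q_2$, and $F$ exchanges $q_1$ and $q_2$ \cite{Kelly}. It follows that $F(F(q))\ge q$ on $[\theta,q_2]$.

A pair $(q,q')$ defines a Markov chain on the $d$-regular tree. Children of an occupied vertex are vacant. A child of a vacant vertex is occupied with probability $q$ if it is even and $q'$ if it is odd. The even and odd vertices, which correspond to $V_1$ and $V_2$, have densities
\[
\alpha=\frac{q(1-q')}{1-qq'},\qquad\beta=\frac{q'(1-q)}{1-qq'} .
\]
The pairs $(\theta,\theta)$, $(q_2,q_1)$, $(q_1,q_2)$ give Gibbs measures $\nu^*,\nu^+,\nu^-$. We denote their densities by $(p^*,p^*)$, $(p_2,p_1)$, $(p_1,p_2)$, so that $p^*=\theta/(1+\theta)$. By \cite[Lemma 3.2]{MWW}, these are stationary points of $\Phi$, the last two are its global maxima, and the first is its maximum on the diagonal. The diagonal maximum is unique, since $\frac{d}{d\alpha}\Phi(\alpha,\alpha)=2\ln(\lambda(1-\theta_\alpha)^d/\theta_\alpha)$, where $\theta_\alpha=\alpha/(1-\alpha)$.

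Root the tree and draw $\sigma$ from one of the three measures. For a non-root vertex $v$ define \emph{messages} by $Q_0(v)=\sigma_v$ and
\begin{equation}\label{e:rec}
Q_r(v)=\frac R{1+R},\qquad R=\lambda\prod_{u\text{ child of }v}(1-Q_{r-1}(u)).
\end{equation}
Thus $Q_r(v)$ is the probability that $v$ is occupied, given that its parent is vacant and given $\sigma$ at depth $r$ and more below $v$. At the root, the same formula with $d$ children gives the occupation probability conditional on $\sigma$ at distance $r$. We use the standard equivalence of extremality, tail triviality and non-reconstruction in this form: the measure is extremal exactly when $Q_r(v)$ tends in probability to $q$ for even $v$ and to $q'$ for odd $v$.

The measures $\nu^\pm$ are always extremal. Indeed, the largest and smallest possible values of $Q_r(v)$ tend to $q_2$ and $q_1$, and its mean given a vacant parent is one of these two numbers.

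\subsection{The Glauber dynamics and other local dynamics}
An \emph{update} at $v$ draws $U$ uniformly from $[0,1]$, and makes $v$ occupied exactly when all its neighbours are vacant and $U\le\lambda/(1+\lambda)$. The Glauber dynamics updates a uniformly random vertex at each step. Its transition matrix $P$ is an average of orthogonal projections in $L^2(\mu)$, so its spectrum is nonnegative. Its Dirichlet form is $\cD_G(f)/(2n(1+\lambda))$, where
\[
\cD_G(f)=\sum_{\sigma}\mu[\sigma]\sum_{v\in\sigma}\big(f(\sigma)-f(\sigma\setminus v)\big)^2 .
\]
Let $\gamma(G)$ be its spectral gap. A chain is \emph{local} if it has stationary law $\mu$ and changes at most $k(n)=o(n)$ vertices in a step. It need not be reversible.

The mixing time is the worst-case time to reach total variation distance $1/4$. We use two standard bounds \cite[Theorems 12.4 and 7.4]{LP}. For the Glauber dynamics,
\begin{equation}\label{e:upper}
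\tmix\le\Big\lceil\gamma^{-1}\ln\big(4/\min_\sigma\mu[\sigma]\big)\Big\rceil=O(n/\gamma).
\end{equation}
For any chain with stationary law $\mu$ and any set $S$ of states,
\begin{equation}\label{e:lower}
\tmix\ge\frac{\min(\mu[S],\mu[S^c])}{4\,\PP_\mu[X_0\in S,\ X_1\notin S]}.
\end{equation}

Write $\sigma\preceq\tau$ if $\sigma\cap V_1\subseteq\tau\cap V_1$ and $\sigma\cap V_2\supseteq\tau\cap V_2$. The top state is $V_1$ and the bottom state is $V_2$. Updates that use the same $U$ preserve this order. This remains true if the upper chain has larger activities on $V_1$.

\begin{lemma}[Censoring \cite{PW}]\label{l:censor}
Let $\pi$ be a hard-core measure on a finite bipartite graph, with arbitrary positive activities. Start from a law $g\pi$ with $g$ decreasing. Then the law after a fixed sequence of updates for $\pi$ stochastically dominates the law after any subsequence. If $g$ is increasing, the domination is reversed.
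\end{lemma}
\begin{proof}
An update at $v$ replaces $g$ by its conditional expectation given the other vertices, which is again decreasing. It raises the mean of every increasing $f$, because $f$ and $g$ are nonpositively correlated given the other vertices. Later updates preserve domination. Now delete updates one at a time. The increasing case is symmetric.
\end{proof}

\subsection{Main results}
Let $M(\sigma)=|\sigma\cap V_1|-|\sigma\cap V_2|$, and put
\[
\cI_\pm=\{\sigma:\pm M(\sigma)\ge(p_2-p_1)n/2\},\qquad\cI_B=\{\sigma:M(\sigma)=0\}.
\]
A \emph{barrier} is a set of states that meets every path from $\cI_+$ to $\cI_-$. The set $\cI_B$ of balanced states is one.

\begin{theorem}\label{t:gap}
If $\nu^*$ is extremal, then a.a.s.\ $\gamma(G)\ge e^{-n\Delta-o(n)}$.
\end{theorem}

\begin{theorem}\label{t:ext}
The measure $\nu^*$ is extremal in each of these cases:
\begin{enumerate}
\item[(a)] $d\le5$ and $\lambda\le\lks(d)$;
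\item[(b)] $\lambda\le(d/(d-2))^{d-2}$;
\item[(c)] $\epsilon>0$, $d\ge d_0(\epsilon)$ and $\lambda\le(1-\epsilon)\ln^2d$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t:bar}
The following hold a.a.s., with $c=c(d,\lambda)>0$.
\begin{enumerate}
\item[(a)] $Z=e^{n\Phi^++o(n)}$, $\mu[\cI_\pm]\ge e^{-o(n)}$ and $\mu[\cI_B]\le e^{-n\Delta+o(n)}$.
\item[(b)] If $\lambda>\lks(d)$, then $\mu[\cI_B]\le e^{-n(\Delta+c)}$.
\item[(c)] If $d$ is large and $55\ln^2d\le\lambda\le\lks(d)$, then some barrier $B$ has $\mu[B]\le e^{-n(\Delta+c)}$.
\item[(d)] If $d$ is large and $\lambda\le\sqrt d$, then $\mu[\cI_B]=e^{-n\Delta+o(n)}$.
\end{enumerate}
\end{theorem}

By (c) and (d), formula \eqref{e:main} cannot be rescued by using the actual weight of the balanced sets in place of the expected one. For large $d$ and $55\ln^2d\le\lambda\le\sqrt d$, the mixing time is exponentially larger than $1/\mu[\cI_B]$.

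\section{Proof of the main theorems}
We first deduce Theorems~\ref{t:main} and~\ref{t:range} from the three theorems just stated. Theorems~\ref{t:gap} and~\ref{t:bar}(a) are proved in Sections~\ref{s:plant}--\ref{s:aas}, Theorem~\ref{t:ext} in Section~\ref{s:ext}, and the rest of Theorem~\ref{t:bar} in Section~\ref{s:narrow}.

\begin{lemma}\label{l:barrier}
Suppose that $\mu[\cI_\pm]\ge e^{-o(n)}$ and that a barrier $B$ has $\mu[B]\le e^{-xn+o(n)}$, where $x>0$. Then every local chain has $\tmix\ge e^{xn-o(n)}$.
\end{lemma}
\begin{proof}
Let $S$ be the set of states reachable from $\cI_+\setminus B$ by paths that avoid $B$. It contains $\cI_+\setminus B$ and misses $\cI_-$, so $\mu[S]$ and $\mu[S^c]$ are at least $e^{-o(n)}$. If the chain can step from $\sigma\in S$ to $\tau\notin S$, then a shortest path between them meets $B$, so $\sigma$ is within distance $o(n)$ of $B$. By \eqref{e:ball}, such states have total measure at most $e^{o(n)}\mu[B]$. Apply \eqref{e:lower}.
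\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:main} and~\ref{t:range}]
The lower bound in Theorem~\ref{t:main} follows from Lemma~\ref{l:barrier} and Theorem~\ref{t:bar}(a). The upper bound follows from Theorem~\ref{t:gap} and \eqref{e:upper}. Theorem~\ref{t:ext} then gives the positive assertions of Theorem~\ref{t:range}. The negative ones follow from Lemma~\ref{l:barrier} and Theorem~\ref{t:bar}(b),(c).
\end{proof}

\section{The planted model}\label{s:plant}

\subsection{Conditioning on independent sets}
Fix $\sigma$ and condition on $\sigma\in\cI_G$. The matchings remain independent, and we have three facts.
\begin{enumerate}
\item[(P1)] In each matching, the partners of $\sigma\cap V_2$ are given by a uniform injection into $V_1\setminus\sigma$. Those of $\sigma\cap V_1$ are given by an independent uniform injection into $V_2\setminus\sigma$. The remaining vertices are matched uniformly.
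\item[(P2)] Suppose the densities of $\sigma$ tend to $\alpha,\beta>0$ with $\alpha+\beta<1$. Then the ball of any fixed radius around a random vertex of either side, labelled by $\sigma$, converges in law to the tree Markov chain with $q=\alpha/(1-\beta)$ and $q'=\beta/(1-\alpha)$. This follows from (P1) by exposing a bounded number of edges.
\item[(P3)] Inequality \eqref{e:azuma} still holds. Indeed, each matching can be generated from a fixed one by uniformly permuting each of the four sets $V_i\cap\sigma$ and $V_i\setminus\sigma$.
\end{enumerate}

We also need a formula for two sets. Label the vertices from a finite alphabet, with empirical distribution $a_i$ on $V_i$. A uniform matching has a given feasible empirical distribution $\eta$ of edge labels with probability
\[
\frac{\prod_x(na_1(x))!\prod_y(na_2(y))!}{n!\prod_{x,y}(n\eta(x,y))!}=e^{n(H(\eta)-H(a_1)-H(a_2))+O(\ln n)},
\]
where $H$ is entropy. For the labels $\sigma_v$, independence of $\sigma$ forces one distribution $\eta_\sigma$. For the labels $(\sigma_v,\tau_v)$, independence of both sets means that $\eta$ is a coupling of $\eta_\sigma$ and $\eta_\tau$. Let $I(\eta)=H(\eta_\sigma)+H(\eta_\tau)-H(\eta)\ge0$, and let $I_i$ be the mutual information of $\sigma_v$ and $\tau_v$ for uniform $v\in V_i$. Then
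\begin{equation}\label{e:pair}
\frac{\PP[\sigma,\tau\in\cI_G]}{\PP[\sigma\in\cI_G]\,\PP[\tau\in\cI_G]}\le\exp\Big(dn\big(I_1+I_2-\min_\eta I(\eta)\big)+O(\ln n)\Big),
\end{equation}
where the minimum is over couplings with the given vertex marginals.

\subsection{Logarithm of the likelihood ratio}
Let $\nu\in\{\nu^*,\nu^+,\nu^-\}$ have densities $(\alpha,\beta)$. Let $\Sigma$ be the $m\times m$ box of types with lower corner $(\lfloor\alpha n\rfloor,\lfloor\beta n\rfloor)$, where $m=\lceil\sqrt n\rceil$. In the \emph{planted model} $\hP$ we choose a uniform type in $\Sigma$, then a uniform set $\sigma$ of that type, and then $G$ conditioned on $\sigma\in\cI_G$.

Put $w(\sigma)=1/(m^2Y_{k,l})$ if $\sigma$ has type $(k,l)\in\Sigma$, and $w(\sigma)=0$ otherwise. Then
\[
\hP[G,\sigma]=\PP[G]\,w(\sigma)\mathbf 1_{\sigma\in\cI_G},\qquad \frac{\hP[G]}{\PP[G]}=W:=\sum_{\sigma\in\cI_G}w(\sigma).
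\]
By \eqref{e:first}, uniformly over types in $\Sigma$,
\begin{equation}\label{e:w}
w(\sigma)=\lambda^{|\sigma|}e^{-n\Phi(\alpha,\beta)+o(n)},\qquad
\frac{Y_{k+1,l}}{Y_{k,l}}=\frac{n-k}{k+1}\Big(\frac{n-k-l}{n-k}\Big)^d\to\frac1\lambda .
\end{equation}
The limit expresses the stationarity of $\Phi$ at $(\alpha,\beta)$, and the same limit holds for $Y_{k,l+1}/Y_{k,l}$.

\begin{proposition}\label{p:plant}
If $\nu$ is extremal, then $n^{-1}\ln W\to0$ in $\hP$-probability. Consequently, for all sets of graphs $\cA$,
\begin{equation}\label{e:transfer}
\hP[\cA]\le e^{o(n)}\PP[\cA]+o(1).
\end{equation}
\end{proposition}
\begin{proof}
Since $\hP[W\le x]\le x$, only an upper bound on $W$ is needed. Given $G$, let $\tau$ be an independent copy of $\sigma$. We first show that $\sigma$ and $\tau$ are nearly uncorrelated.

Fix $r$ and $v\in V_1$, and let $\Lambda$ consist of the vertices at distance less than $r$ from $v$. Condition on $G$, $\tau$ and $\sigma\setminus\Lambda$. Except with probability $O(1/m)$, every way of completing $\sigma$ inside $\Lambda$ has its type in $\Sigma$. By \eqref{e:w}, the conditional law of $\sigma\cap\Lambda$ is then within $o(1)$ of the hard-core law with the given boundary condition. By (P2) and extremality, the conditional mean of $\sigma_v-\alpha$ therefore has $L^1$ norm at most $\epsilon_r+o(1)$, where $\epsilon_r\to0$ as $r\to\infty$. Separating $u\in\Lambda$ from $u\notin\Lambda$ gives
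\[
\hE\Big[(\sigma_v-\alpha)\tau_v\sum_{u\in V_1}(\sigma_u-\alpha)\tau_u\Big]\le d^r+(\epsilon_r+o(1))n .
\]
Sum over $v$, and let $n$ and then $r$ tend to infinity. We obtain $|\sigma\cap\tau\cap V_1|/n\to\alpha^2$ in probability, and in the same way $|\sigma\cap\tau\cap V_2|/n\to\beta^2$.

Choose $\delta_n\to0$ such that a.a.s.\ both errors are at most $\delta_n$, and call such pairs \emph{uncorrelated}. Let $W'$ be the sum of $w(\tau)$ over those $\tau\in\cI_G$ that are uncorrelated with $\sigma$. Then $W'\le W$ and $\hE[W'/W]\to1$, so a.a.s.\ $W\le2W'$. Uncorrelated pairs have $I_1,I_2=o(1)$. Hence, by \eqref{e:pair},
\[
\hE W'=\sum_{\text{uncorrelated}}w(\sigma)w(\tau)\PP[\sigma,\tau\in\cI_G]\le e^{o(n)}\Big(\sum_\sigma w(\sigma)\PP[\sigma\in\cI_G]\Big)^2=e^{o(n)}.
\]
Markov's inequality completes the proof.
\end{proof}

\section{Logarithm of the spectral gap}\label{s:gap}
In this section $\nu^*$ is extremal and $\hP$ is its planted model. An \emph{$h$-sweep} updates all vertices of $V_1$ with activity $\lambda e^h$, and then all vertices of $V_2$ with activity $\lambda$. The state of $v$ after $T$ sweeps depends only on the initial states and the variables $U$ within distance $2T$. So sweeps are also defined on the infinite tree.

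\subsection{Leaving the saddle point on the tree}
\begin{lemma}\label{l:tree}
For every $\delta>0$ there are $h\in(0,\delta)$ and $T$ with the following property. Apply $T$ $h$-sweeps, with the same variables $U$, to $\sigma\sim\nu^*$ and to the top state. The resulting states $\xi$ and $\zeta$ satisfy $\PP[\xi_v\ne\zeta_v]<\delta$ for every $v$.
\end{lemma}
\begin{proof}
Let $F_h$ be $F$ with activity $\lambda e^h$. The map $F_h\circ F$ is increasing and strictly exceeds the identity on $[\theta,q_2]$. Its orbits from $\theta$ and from $1$ therefore converge to fixed points in $[q_2,1]$. As $h\to0$ all such fixed points tend to $q_2$, because $q_2$ is the only fixed point of $F\circ F$ in that interval.

Put $s=1$, $p=p_2$ if $v$ is even, and $s=-1$, $p=p_1$ if $v$ is odd. Let $\Lambda$ be a ball around $v$ whose outer boundary consists of even vertices. Run the tree recursion in $\Lambda$ with the activities of an $h$-sweep, from boundary messages that all equal $\theta$ or all equal $1$. By the first paragraph, we can fix $h<\delta$ and then $\Lambda$ so that in both cases the resulting occupation probability at $v$ is within $\delta/4$ of $p$. One $h$ serves both parities.

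Freezing the vertices outside $\Lambda$ in the top state can only raise $\zeta$. The frozen chain converges to its Gibbs measure, since one sweep empties $\Lambda$ with positive probability. Its boundary messages equal $1$, so
\begin{equation}\label{e:top}
\limsup_{T\to\infty}s\,\E\zeta_v\le sp+\delta/4 .
\end{equation}

For $\xi$, fix a larger ball $\Lambda'\supset\Lambda$. Given $T$, take a finite set $\Lambda''$ that contains $\Lambda'$ and all vertices within distance $2T$ of $v$. Updates outside $\Lambda''$ do not affect $\xi_v$, so we omit them. Conditionally on $\sigma\setminus\Lambda''$, the initial law has density proportional to $e^{-h|\sigma\cap\Lambda''\cap V_1|}$ with respect to the Gibbs measure with field $h$. This density is decreasing. By Lemma~\ref{l:censor}, omitting all updates outside $\Lambda'$ can only lower $s\,\E\xi_v$.

As $T\to\infty$, the censored chain converges to the Gibbs measure on $\Lambda'$ with field $h$ and boundary condition $\sigma$. Removing the field from $\Lambda'\setminus\Lambda$ lowers this measure further. The messages entering $\Lambda$ are now those of \eqref{e:rec}. By extremality they tend to $\theta$ in probability as $\Lambda'$ grows. Hence
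\begin{equation}\label{e:mid}
\liminf_{T\to\infty}s\,\E\xi_v\ge sp-\delta/4 .
\end{equation}
Since $\xi\preceq\zeta$, we have $\PP[\xi_v\ne\zeta_v]=s\,\E[\zeta_v-\xi_v]$. The lemma follows from \eqref{e:top} and \eqref{e:mid}.
\end{proof}

\subsection{A path between the phases}
\begin{proposition}\label{p:gap}
For every $\epsilon>0$ and all large $n$, $\hP[\gamma(G)\ge e^{-n(\Delta+\epsilon)}]\ge1/2$.
\end{proposition}
\begin{proof}
Choose $\delta<1/20$ with $5\delta+c(\delta)<\epsilon$. Take $h,T$ from Lemma~\ref{l:tree}, applied with $\delta^2$. Apply $T$ coupled $h$-sweeps to the planted set $\sigma$ and to the state $V_1$, obtaining $\xi^+$ and $\zeta^+$. Exchanging the roles of the sides, obtain $\xi^-$ and $\zeta^-$ from the same $\sigma$ and the state $V_2$. Let
\[
\cE=\{\dist(\xi^+,\zeta^+)\le\delta n\ \text{ and }\ \dist(\xi^-,\zeta^-)\le\delta n\}.
\]
By (P2), each distance has mean at most $2n\delta^2$ for large $n$. So $\hP[\cE^c]\le4\delta$. We claim that with $\hP$-probability at least $1-8\delta-o(1)>1/2$, the graph satisfies
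\[
\hP[\cE\mid G]\ge\tfrac12,\qquad W\ge e^{-\delta n},\qquad Z\le e^{n(\Phi^++\delta)} .
\]
The first condition fails with probability at most $8\delta$ by Markov's inequality, and the second with probability at most $e^{-\delta n}$. The third fails with exponentially small $\PP$-probability by \eqref{e:first}, and hence with $\hP$-probability $o(1)$ by \eqref{e:transfer}.

Fix such a graph. All probabilities below are conditional on it. We may assume $\gamma\le n^{-4}$, since otherwise there is nothing to prove.

\smallskip\noindent\emph{The path.}
The law of $\sigma$ is $w/W$, which by \eqref{e:w} is at most $e^{n(\Delta+3\delta)}\mu$. The hard-core measure $\mu_h$ with field $h$ on one side satisfies $e^{-hn}\le\mu_h/\mu\le e^{hn}$. An upper bound by a multiple of $\mu_h$ is preserved by the updates for $\mu_h$. Hence, after any fixed number of updates in either run from $\sigma$, the state has law at most $e^{n(\Delta+5\delta)}\mu$.

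On $\cE$, form a path $\omega_0,\dots,\omega_\ell$ from four pieces: a shortest path from $\zeta^+$ to $\xi^+$, the first run reversed from $\xi^+$ to $\sigma$, the second run from $\sigma$ to $\xi^-$, and a shortest path from $\xi^-$ to $\zeta^-$. Pad each end piece to length $\lfloor\delta n\rfloor$, so that $\ell=O(n)$ is deterministic. The states of the end pieces are within distance $\delta n$ of $\xi^+$ and $\xi^-$ respectively. By \eqref{e:ball}, for all $i$ and $\tau$,
\begin{equation}\label{e:cong}
\PP[\cE,\ \omega_i=\tau]\le K\mu[\tau],\qquad K=e^{n(\Delta+5\delta+c(\delta))}.
\end{equation}

\smallskip\noindent\emph{The eigenfunction.}
There is an increasing $f\ne0$ with $Pf=(1-\gamma)f$, by an argument of Nacu \cite{Nacu}. Increasing functions span all functions. So some increasing $g$ of mean zero has nonzero projection $f$ on this eigenspace, and $f=\lim_t(1-\gamma)^{-t}P^tg$ is increasing. Normalize it by $f(V_1)-f(V_2)=1$. As $f$ has mean zero, $|f|\le1$ and $\cD_G(f)=O(n\gamma)$. By \eqref{e:cong},
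\[
\E\big[\mathbf 1_{\cE}(f(\omega_i)-f(\omega_{i+1}))^2\big]\le K(1+1/\lambda)\cD_G(f)=O(nK\gamma).
\]
Taking square roots and summing along the path, we get
\begin{equation}\label{e:along}
\E\big[\mathbf 1_{\cE}(f(\zeta^+)-f(\zeta^-))\big]\le O\big(\sqrt{n^3K\gamma}\big).
\end{equation}

\smallskip\noindent\emph{The endpoints.}
Run the Glauber dynamics from $V_1$ for $t=n^3$ steps. The expected time until the chosen vertices contain $T$ sweeps, in a fixed order, as a subsequence is $4n^2T$. So this happens by time $t$ with probability $1-o(1)$. The point mass at $V_1$ has increasing density. By Lemma~\ref{l:censor} and monotonicity in $h$,
\[
\E f(\zeta^+)\ge P^tf(V_1)-o(1)=(1-\gamma)^tf(V_1)-o(1)=f(V_1)-o(1).
\]
In the same way $\E f(\zeta^-)\le f(V_2)+o(1)$. Thus $f(\zeta^+)-f(\zeta^-)$ is at most $1$ and has mean $1-o(1)$. The left side of \eqref{e:along} is therefore at least $1/2-o(1)$. Hence $\gamma=\Omega(n^{-3}K^{-1})$, which exceeds $e^{-n(\Delta+\epsilon)}$ for large $n$.
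\end{proof}

\section{Asymptotically almost sure results}\label{s:aas}
To return to the unplanted graph, we show that a few switchings change neither the gap nor the weights by much.

\begin{lemma}\label{l:lip}
A switching changes $\ln\gamma(G)$ by $O(1)$.
\end{lemma}
\begin{proof}
Let $C(G)$ be the least constant such that $\Var_Gf\le C(G)\cD_G(f)$ for all $f$. Then $\gamma(G)^{-1}=2n(1+\lambda)C(G)$. Put $\kappa=1+\lambda$. Testing $f=\sigma_v$ shows that $C(G)\ge1/\kappa$. Two graphs related by a switching agree after two vertices are deleted. So it suffices to compare $C(G)$ with $C(G')$ for an arbitrary graph $G$ and $G'=G-u$.

We have $Z_{G'}\le Z_G\le\kappa Z_{G'}$. Hence $\mu_{G'}\le\kappa\mu_G$ on $\cI_{G'}$, and the law of $\sigma\setminus u$ under $\mu_G$ lies between $\kappa^{-1}\mu_{G'}$ and $\kappa\mu_{G'}$. For $f$ on $\cI_G$ this gives
\[
\Var_Gf\le2\E_G(f(\sigma)-f(\sigma\setminus u))^2+2\kappa\Var_{G'}f\le\big(2+2\kappa^2C(G')\big)\cD_G(f).
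\]
For $g$ on $\cI_{G'}$ and $f(\sigma)=g(\sigma\setminus u)$ it gives
\[
\Var_{G'}g\le\kappa\Var_Gf\le\kappa C(G)\cD_G(f)\le\kappa^2C(G)\cD_{G'}(g).
\]
So $C(G)/C(G')$ is bounded above and below by positive constants.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:gap}]
Fix $\epsilon>0$. By Proposition~\ref{p:gap} and \eqref{e:transfer}, $\PP[\gamma\ge e^{-n(\Delta+\epsilon)}]\ge e^{-o(n)}$. By Lemmas~\ref{l:blow} and~\ref{l:lip}, a.a.s.\ $\gamma\ge e^{-n(\Delta+2\epsilon)}$.
\end{proof}

\begin{lemma}\label{l:weight}
Suppose that with probability at least $e^{-o(n)}$, the independent sets of densities $(\alpha,\beta)+o(1)$ have weight at least $e^{n\Phi(\alpha,\beta)-o(n)}$. Then the same holds a.a.s., with other error terms of the same form.
\end{lemma}
\begin{proof}
By Lemma~\ref{l:blow}, a.a.s.\ there are a graph $G'$ with the stated property and a set $S$ of $o(n)$ vertices with $G-S=G'-S$. The map $\sigma\mapsto\sigma\setminus S$ sends $\cI_{G'}$ into $\cI_G$ and changes densities by $o(1)$. The preimage of $\tau$ has weight at most $(1+\lambda)^{|S|}\lambda^{|\tau|}$.
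\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:bar}(a)]
In the planted models for $\nu^\pm$ we have $\hP[W\ge1/2]\ge1/2$. So $\PP[W\ge1/2]\ge e^{-o(n)}$ by \eqref{e:transfer}. By \eqref{e:w} and Lemma~\ref{l:weight}, a.a.s.\ $Z(\cI_\pm)\ge e^{n\Phi^+-o(n)}$. By \eqref{e:first} and Markov's inequality, a.a.s.\ $Z\le e^{n\Phi^++o(n)}$ and $Z(\cI_B)\le e^{n\Phi^*+o(n)}$.
\end{proof}

\section{Calculation of the extremality range}\label{s:ext}
Here we prove Theorem~\ref{t:ext}. Under $\nu^*$, given that the parent of $v$ is vacant, the messages $Q_r(v)$ form a backward martingale. Let $Q=R/(1+R)$ be their limit. It satisfies $R=\lambda\prod_{i=1}^b(1-Q^{(i)})$, where the $Q^{(i)}$ are the limits at the children. In particular $\lambda(1+\lambda)^{-b}\le R\le\lambda$.

Let $\PP_0$ and $\PP_1$ be the laws of $Q$ given $\sigma_v=0$ and $\sigma_v=1$. Since $Q$ is a posterior probability for the prior $\theta$,
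\[
L:=\frac{d\PP_1}{d\PP_0}=\frac{1-\theta}\theta R=\prod_{i=1}^b\frac1{1-\theta+\theta L_i}.
\]
Given $\sigma_v=1$, the $Q^{(i)}$ are independent with law $\PP_0$. Given $\sigma_v=0$, they are independent with law $(1-\theta)\PP_0+\theta\PP_1=(1-\theta+\theta L)\PP_0$. We have $\E_0L=1$, and we must show that $L=1$ almost surely.

\subsection{Degrees three, four and five}
We follow a divergence through the recursion, as is done for symmetrized relative entropy in \cite{FK}. The point is the choice of divergence. The description above gives
\begin{equation}\label{e:mom}
\E_0L^s=\big(\E_0(1-\theta+\theta L)^{1-s}\big)^b,\qquad\E_0[L\ln L]=-b\,\E_0\ln(1-\theta+\theta L).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:ext}(a)]
We have $b\le4$ and $b\theta^2\le1$. Suppose first that $\theta>1/2$. Choose
\[
s=\frac{2-\theta}{1+\theta}\in(0,1),\qquad\text{so that}\quad2-s=\theta(1+s).
\]
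For $x>0$ define the nonnegative functions
\[
\phi(x)=1+s(x-1)-x^s,\qquad\chi(x)=1+(1-s)\theta(x-1)-(1-\theta+\theta x)^{1-s}.
\]
Both vanish at $1$ together with their first derivatives. For $x\ne1$ the AM--GM inequality gives $1-\theta+\theta x>x^\theta$, and so
\[
\chi''(x)=s(1-s)\theta^2(1-\theta+\theta x)^{-1-s}<s(1-s)\theta^2x^{s-2}=\theta^2\phi''(x).
\]
Hence $b\chi(x)<\phi(x)$ for $x\ne1$. But \eqref{e:mom} gives
\[
\E_0\phi(L)=1-(1-\E_0\chi(L))^b\le b\,\E_0\chi(L).
\]
Therefore $L=1$ almost surely.

For $\theta\le1/2$, take $\phi(x)=x\ln x-x+1$ and $\chi_\theta(x)=\theta(x-1)-\ln(1+\theta(x-1))$. The function $\chi_\theta$ is nondecreasing in $\theta$. For $x\neq1$ we have $\chi_{1/2}''(x)=(1+x)^{-2}<1/(4x)=\phi''(x)/4$. Hence $b\chi_\theta\le4\chi_{1/2}<\phi$ away from $1$. By \eqref{e:mom}, $\E_0\phi(L)=b\,\E_0\chi_\theta(L)$, so again $L=1$.
\end{proof}

\subsection{All degrees}
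\begin{proof}[Proof of Theorem~\ref{t:ext}(b)]
Put $t=\E_0Q/\theta$. Since $Q=\theta L/(1-\theta+\theta L)$ is strictly concave in $L$, we have $t\le1$, with equality only if $L=1$ almost surely. Moreover,
\begin{equation}\label{e:eta}
\E_1\frac1{1+R}=\E_0\frac{L}{1+R}=(1-\theta)t,\qquad\E_1R=\lambda(1-\theta t)^b .
\end{equation}
Jensen's inequality for $1/(1+R)$ now gives
\begin{equation}\label{e:psi}
\psi(t):=(1-\theta)t\big(1+\lambda(1-\theta t)^b\big)\ge1=\psi(1).
\end{equation}
With $x=\theta t$,
\[
\psi'(t)=(1-\theta)\big[1+\lambda(1-x)^{d-2}(1-dx)\big].
\]
On $[0,1]$ the function $(1-x)^{d-2}(1-dx)$ has minimum $-(1-2/d)^{d-2}$, attained only at $x=2/d$. Under the hypothesis, $\psi$ is thus strictly increasing, and \eqref{e:psi} forces $t=1$.
\end{proof}

\subsection{Large degrees}
The idea is that if $L$ is not constant, then one step of the recursion multiplies a certain variance by at least $(1-o(1))\ln^2d/\lambda$. At a fixed point this factor cannot exceed one.

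\begin{proof}[Proof of Theorem~\ref{t:ext}(c)]
By (b) we may assume $1\le\lambda\le(1-\epsilon)\ln^2d$. In this proof asymptotics are as $d\to\infty$, uniformly in such $\lambda$. From $\lambda=\theta(1-\theta)^{-d}$ we get
\[
D:=b\theta=(1+o(1))\ln d,\qquad D^2/\lambda\ge1+\epsilon\quad\text{for large }d.
\]
Suppose $t<1$. On $[1/2,1]$ we have $\psi'/(1-\theta)\ge1-D^2\,d\theta\,e^{-(d-2)\theta/2}>0$, so $\psi<1$ on $[1/2,1)$. On $[3\ln D/D,1/2]$ we have $\psi\le(1+1/D)/2<1$. Hence \eqref{e:psi} gives
\begin{equation}\label{e:tsmall}
t<3\ln D/D .
\end{equation}

Let $X=\ln(1+R)$. Given $\sigma_v=1$, we have $\ln R=\ln\lambda-S$, where $S$ is a sum of $b$ independent copies of $X$ under $\PP_0$. Note that $X\le(1+\ln(1+\lambda))Q$. The sum $\sum_iQ^{(i)}$ has independent terms in $[0,1]$ and mean $Dt\le3\ln D$. Expanding its fourth power shows that its $L^4$ norm is $O(\ln D)$. Thus $\|S\|_4=O(\ln^2D)$.

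We next compare $X$ with $\ln R$. Their difference is $\ln(1+1/R)$. If $R\ge1$, this is at most $2/(1+R)\le1$. If $R<1$, it is at most $1+S$, and $\PP_1[R<1]\le2t$ by \eqref{e:eta}. By Cauchy--Schwarz and \eqref{e:tsmall},
\[
\E_1(X-\ln R)^2\le2t+\sqrt{2t}\,\|1+S\|_4^2=o(1).
\]
Put $z=\max(1/4,\sqrt{\Var_1X})$. As $\Var S=\Var_1\ln R$, we obtain
\begin{equation}\label{e:varup}
b\,\E_0X^2=\Var S+(\E S)^2/b\le(1+o(1))z^2 .
\end{equation}

For a lower bound, condition on $\sigma_v=0$. Exactly one child is occupied with probability $b\theta(1-\theta)^{b-1}\ge D\theta/\lambda$. On this event $R=R'/(1+R_1)$. Here $R_1$ belongs to the occupied child, and $R'$ is $\lambda$ times the product of the factors $1-Q^{(i)}$ over the $b-1$ vacant children. Multiplying $R'$ by one more independent factor of this kind gives $R_2\le R'$, where $R_1,R_2$ are independent copies of $R$ under $\PP_1$. Hence
\[
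b\,\E_0X^2\ge\frac{D^2}\lambda\,\E\ln^2\Big(1+\frac{R_2}{1+R_1}\Big).
\]
We bound the last expectation in two ways. With $X_j=\ln(1+R_j)$, the logarithm is at least $(X_2-X_1)_+$, and $\E(X_2-X_1)_+^2=\Var_1X$. The logarithm is also at least $\ln(3/2)$ when $R_2\ge\max(R_1,1)$. That event has probability at least $1/2-2t$, and $\frac12\ln^2\frac32>\frac1{16}$. So for large $d$,
\[
b\,\E_0X^2\ge(D^2/\lambda)z^2\ge(1+\epsilon)z^2 .
\]
This contradicts \eqref{e:varup}. Hence $t=1$.
\end{proof}

\section{Narrower bottlenecks}\label{s:narrow}
It remains to prove parts (b)--(d) of Theorem~\ref{t:bar}. For a small $\delta>0$, let $B_0$ consist of the balanced independent sets whose density $\alpha$ on each side satisfies $|\alpha-p^*|\le\delta$. By \eqref{e:first}, a.a.s.
\begin{equation}\label{e:off}
Z(\cI_B\setminus B_0)\le e^{n\Phi^*-\Omega(n)} .
\end{equation}
By part (a), a set of weight $e^{n\Phi^*-\Omega(n)}$ has measure $e^{-n\Delta-\Omega(n)}$. Recall that $\theta_\alpha=\alpha/(1-\alpha)$.

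\subsection{Above the Kesten--Stigum threshold}
We use the bipartite form of Friedman's eigenvalue theorem, a special case of the results of Bordenave and Collins \cite{BoC}: a.a.s.\ the adjacency matrix $A$ of $G$ has norm at most $2\sqrt b+o(1)$ on the space of vectors that sum to zero on each side.

\begin{proof}[Proof of Theorem~\ref{t:bar}(b)]
Let $A_j$ count non-backtracking walks of length $j\ge2$. From $A_1=A$, $A_2=A^2-d\,\mathrm{Id}$ and $A_{j+1}=AA_j-bA_{j-1}$ we get
\[
A_j=b^{j/2}\big(U_j-U_{j-2}/b\big)\big(A/(2\sqrt b)\big),
\]
where $U_j$ is the Chebyshev polynomial of the second kind. Since $|U_j|\le j+1$ on $[-1,1]$, a.a.s.\ every $x$ that sums to zero on each side satisfies
\begin{equation}\label{e:spec}
x^{\mathsf T}A_jx\le3jb^{j/2}\|x\|^2 .
\end{equation}

As $b\theta^2>1$, we can choose $\delta$ and an even $j$ such that $(b\theta_\alpha)^j\ge4jb^{j/2}$ whenever $|\alpha-p^*|\le\delta$. Fix a balanced set $\sigma$ of such a density, and put $x_v=\sigma_v-\alpha$. The transition matrix of the corresponding tree chain has second eigenvalue $-\theta_\alpha$. By (P2), uniformly in $\alpha$,
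\[
\E[x^{\mathsf T}A_jx\mid\sigma\in\cI_G]=(db^{j-1}\theta_\alpha^j+o(1))\|x\|^2,\qquad\|x\|^2=2n\alpha(1-\alpha).
\]
A switching changes $x^{\mathsf T}A_jx$ by $O(1)$. By (P3), inequality \eqref{e:spec} therefore holds for this $x$ with conditional probability $e^{-\Omega(n)}$. So the sets in $B_0$ that satisfy \eqref{e:spec} have expected weight at most $e^{n\Phi^*-\Omega(n)}$. A.a.s.\ they make up all of $B_0$. Markov's inequality and \eqref{e:off} finish the proof.
\end{proof}

\subsection{A barrier narrower than the balanced sets}
In the rest of the paper $d$ is large. From $\lambda\ge\theta e^{d\theta}$ and $\theta>1/d$ we get
\begin{equation}\label{e:dtheta}
d\theta\le\ln(d\lambda).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:bar}(c)]
The function $\ln(d\lambda)/\sqrt\lambda$ is decreasing for $\lambda\ge1$. Since $\theta\le b^{-1/2}$ and $e^4<55$, inequality \eqref{e:dtheta} gives
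\[
\varkappa:=\frac{e^2\,d\theta}{(1-\theta)\sqrt\lambda}<1 .
\]
Also $\lambda\le\lks(d)\le e^{2\sqrt d}$, so $F(1/2)\le d^{-2}$, while $F(d^{-2})\ge1/2$. Thus $q_2\ge1/2$ and $q_1\le d^{-2}$. Consequently $p_2-p_1\ge q_2-q_1>8/d$.

Let $r=\lfloor4(1-2p^*)n/d\rfloor$. Call $(\sigma,\tau)$ a \emph{marked pair} if $\sigma\in B_0$, $\tau\in\cI_G$ and $\dist(\sigma,\tau)=r$. Let $B$ consist of $\cI_B\setminus B_0$ together with a member of least weight from each marked pair.

This is a barrier. A path from $\cI_+$ to $\cI_-$ that avoids $\cI_B\setminus B_0$ contains some $\sigma\in B_0$. Its endpoints are at distance more than $r$ from $\sigma$, so it contains both members of a marked pair. The smaller of two weights is at most their geometric mean. By \eqref{e:first}, \eqref{e:off} and Markov's inequality, it therefore suffices to prove
\begin{equation}\label{e:shell}
\E\Big[\sum_{\tau\in\cI_G:\ \dist(\sigma,\tau)=r}\lambda^{(|\tau|-|\sigma|)/2}\ \Big|\ \sigma\in\cI_G\Big]\le e^{-\Omega(n)}
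\end{equation}
uniformly over balanced $\sigma$ with $|\alpha-p^*|\le\delta$.

Suppose $\tau$ arises from $\sigma$ by removing $x_i$ vertices from $V_i$ and adding $y_i$ vertices to $V_i$. By (P1), the probability that one matching joins no added vertex of $V_1$ to a retained vertex of $V_2$ is at most
\[
\Big(1-\frac{\alpha n-x_2}{(1-\alpha)n}\Big)^{y_1}\le(1-\theta_\alpha)^{y_1}\exp\Big(\frac{x_2y_1}{(1-2\alpha)n}\Big).
\]
The event with the sides exchanged is independent of this one, and $x_2y_1+x_1y_2\le r^2/4$. So the left side of \eqref{e:shell} is at most
\[
\exp\Big(\frac{dr^2}{4(1-2\alpha)n}\Big)\sum_{x_1+x_2+y_1+y_2=r}\ \prod_{i=1}^2\frac{(\alpha n/\sqrt\lambda)^{x_i}}{x_i!}\cdot\frac{\big((1-\alpha)(1-\theta_\alpha)^dn\sqrt\lambda\big)^{y_i}}{y_i!}.
\]
At $\alpha=p^*$ both bases equal $p^*n/\sqrt\lambda$, and the exponential factor is at most $e^r$. By the multinomial theorem the expression is then at most
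\[
\frac{(4ep^*n/\sqrt\lambda)^r}{r!}\le\Big(\frac{e^2dp^*}{(1-2p^*)\sqrt\lambda}+o(1)\Big)^r=(\varkappa+o(1))^r .
\]
The base of this bound depends continuously on $\alpha$. So \eqref{e:shell} holds when $\delta$ is small enough.
\end{proof}

\subsection{The weight of the balanced sets}
We use the following refinement of Pinsker's inequality \cite{OW}. For $p<1/2$, the relative entropy of $\mathrm{Bernoulli}(a)$ with respect to $\mathrm{Bernoulli}(p)$ is at least $(a-p)^2\ln(\frac{1-p}p)/(1-2p)$.

\begin{proof}[Proof of Theorem~\ref{t:bar}(d)]
Let $X$ count the independent sets of type $(k,k)$, where $k=\lfloor p^*n\rfloor$, and put $p=k/n$. By \eqref{e:dtheta}, $d\theta\le\frac32\ln d$. So for large $d$ and $n$,
\begin{equation}\label{e:cond}
d\theta_p\le2\ln(1/\theta_p).
\end{equation}

Let $\sigma,\tau$ be vertex sets of this type. Let $\bar\sigma_v,\bar\tau_v$ be their indicators, normalized to mean $0$ and variance $1$, and let $\rho_i$ be their correlation on $V_i$. The empirical law of $(\sigma_v,\tau_v)$ on $V_i$ has density $g_i=1+\rho_i\bar\sigma_v\bar\tau_v$ with respect to the product of its marginals. Under each of $\eta_\sigma$ and $\eta_\tau$, the two ends of an edge have correlation $-\theta_p$. So for every coupling $\eta$ in \eqref{e:pair}, Jensen's inequality gives
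\[
I(\eta)\ge\E_\eta\ln(g_1g_2)-\ln\E_{\eta_\sigma\otimes\eta_\tau}[g_1g_2]=I_1+I_2-\ln(1+\theta_p^2\rho_1\rho_2).
\]
Given $\sigma_v$, the mean of $\tau_v$ is $p+\rho_i(1-p)$ or $p-\rho_ip$. The quoted inequality and \eqref{e:cond} give
\[
I_i\ge\rho_i^2\,\frac{p(1-p)}{1-2p}\ln\frac1{\theta_p}\ge\rho_i^2\,\theta_p\ln\frac1{\theta_p}\ge\tfrac12d\theta_p^2\rho_i^2 .
\]
A uniformly random pair of sets has given feasible correlations with probability $e^{-n(I_1+I_2)+O(\ln n)}$. By \eqref{e:pair},
\[
\frac{\E X^2}{(\E X)^2}\le n^{O(1)}\max_{\rho_1,\rho_2}\exp\big(n(d\theta_p^2\rho_1\rho_2-I_1-I_2)\big)\le n^{O(1)} .
\]
By the Paley--Zygmund inequality and Lemma~\ref{l:weight}, a.a.s.\ the independent sets of densities $(p^*,p^*)+o(1)$ have weight at least $e^{n\Phi^*-o(n)}$. Each of them is within distance $o(n)$ of $\cI_B$, so \eqref{e:ball} gives $Z(\cI_B)\ge e^{n\Phi^*-o(n)}$. Together with part (a), this proves (d).
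\end{proof}

\end{document}
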